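\documentclass[11pt]{article}

\title{\sc A direct construction of non-AMNM weights on semilattices of infinite breadth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{sectsty}
\allsectionsfont{\sffamily}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Cplx}{\mathbb{C}}
\newcommand{\fil}{\operatorname{fil}}
\newcommand{\lm}{\lambda}
\newcommand{\om}{\omega}

\begin{document}
\maketitle

\begin{abstract}
A commutative Banach algebra is AMNM if its approximately multiplicative functionals lie near multiplicative ones. Choi, Ghandehari and Pham proved that every semilattice of infinite breadth carries a weight whose convolution algebra is not AMNM. We give a short proof of their theorem from the definitions. Their structure theorem for union-closed set systems and their colouring argument are replaced by one maximal choice and one recursion, after which the same formula gives the weight for every semilattice.
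\end{abstract}

\section{Introduction}

\subsection{Approximate characters and the AMNM property}

Stability problems in the sense of Ulam ask whether an approximate solution of an equation must be close to an exact solution. For the equation that defines the characters of a Banach algebra, this question was studied by Johnson \cite{Johnson}.

Let $\mathfrak A$ be a commutative Banach algebra. A functional $\psi\in\mathfrak A^*$ is \emph{$\delta$-multiplicative} if
\[
|\psi(f)\psi(g)-\psi(fg)|\le\delta\|f\|\,\|g\|\qquad(f,g\in\mathfrak A),
\]
and \emph{multiplicative} if this holds with $\delta=0$; the zero functional is allowed. The algebra is \emph{AMNM} if to each $\varepsilon>0$ there corresponds $\delta>0$ such that every $\delta$-multiplicative functional is within $\varepsilon$ of a multiplicative one. Johnson showed that commutative ${\rm C}^*$-algebras and the disc algebra have this property, and that the Volterra algebra does not. The present paper concerns a class of algebras in which both behaviours occur.

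\subsection{Weighted semilattice algebras: old and new proofs}

A \emph{semilattice} is a commutative semigroup $S$ consisting of idempotents. A \emph{submultiplicative weight} on $S$ is a function $\om:S\to(0,\infty)$ with $\om(xy)\le\om(x)\om(y)$ for all $x,y\in S$. The functions $f:S\to\Cplx$ with $\|f\|:=\sum_x|f(x)|\om(x)<\infty$ then form a commutative Banach algebra $\ell^1(S,\om)$, with product
\[
(f*g)(z)=\sum_{xy=z}f(x)g(y).
\]
Choi related the AMNM problem for these algebras to the \emph{breadth} of $S$, which is recalled in Definition~\ref{d:breadth}.

\begin{thmalpha}[{\cite[Example 3.13 and Theorem 3.14]{Choi}}]
If a semilattice $S$ has finite breadth, then $\ell^1(S,\om)$ is AMNM for all submultiplicative weights $\om$.
\end{thmalpha}

He also found a weighted semilattice whose algebra is not AMNM, and asked whether such a weight exists whenever the breadth is infinite. Choi, Ghandehari and Pham answered this for union-closed families of finite sets in \cite[Theorem 4.8]{CGP1}, and in general in \cite{CGP3}.

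\begin{thmalpha}[Choi--Ghandehari--Pham \cite{CGP3}]\label{t:main}
Every semilattice $S$ of infinite breadth admits a submultiplicative weight $\om$ for which $\ell^1(S,\om)$ is not AMNM.
\end{thmalpha}

Their proof, the only earlier one that we know of, has four ingredients. The first is a criterion for the AMNM property in terms of ``propagation'' \cite[Theorem 3.7]{CGP1}. The second is the main theorem of \cite{CGP2}, which finds one of three configurations $\mathcal T_{\max}$, $\mathcal T_{\min}$, $\mathcal T_{\rm ort}$ in any union-closed set system of infinite breadth. The third is a Ramsey-type dichotomy between shattering sequences and decisive colourings \cite[\S4]{CGP3}. The fourth is a separate weight for each configuration \cite[\S\S3, 5]{CGP3}.

We prove Theorem~\ref{t:main} without these ingredients, and without quoting any other result. The plan is to add up a sequence of subadditive functions, each attached to a finite incompressible set. Two things can go wrong: the sum may be infinite somewhere, and one summand may be large on the set attached to another. Both are ruled out by a selection theorem, Theorem~\ref{t:selection}, which is the new step. It is immediate if $S$ has an infinite incompressible subset. Otherwise there is a finite set which is maximal among those lying in arbitrarily large incompressible sets, and its maximality forces the sum to be finite at every point.

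Some ideas are retained from the earlier work. Each summand, together with its approximate character, is an extension to $S$ of Choi's example on a finite free semilattice; see the proof of \cite[Theorem 3.4]{Choi} and \cite[\S4]{CGP1}. The map $\sigma$ by which we extend it is an intrinsic form of the witnesses of incompressibility in \cite{CGP2}, which are also what the weights of \cite{CGP3} count. Our division into two cases has a precursor in \cite[\S4]{CGP3}, where the shattering alternative yields an infinite incompressible set.

\subsection{Organization of the paper}

Section~\ref{s:prelim} contains the definitions. The selection theorem is proved in Section~\ref{s:selection}, and Theorem~\ref{t:main} is deduced from it in Section~\ref{s:weight}. Section~\ref{s:examples} gives two examples, which are not needed for the proof.

\section{Preliminaries}\label{s:prelim}

\subsection{Factors, filters and log-weights}

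Throughout, $S$ is a semilattice. We call $x$ a \emph{factor} of $y$ if $xy=y$. This is a partial order on $S$, in which $xy$ is the least upper bound of $x$ and $y$. For $E\subseteq S$, let $\fil(E)$ consist of all factors of products $x_1\cdots x_k$ with $k\ge1$ and $x_1,\dots,x_k\in E$. This is the \emph{filter generated by $E$}, except that $\fil(\emptyset)=\emptyset$. It contains $E$, and
\begin{equation}\label{eq:filter}
xy\in\fil(E)\iff x\in\fil(E)\text{ and }y\in\fil(E).
\end{equation}
In particular, $E'\subseteq\fil(E)$ implies $\fil(E')\subseteq\fil(E)$.

A \emph{log-weight} is a function $\lm:S\to[0,\infty)$ with $\lm(xy)\le\lm(x)+\lm(y)$ for all $x,y\in S$. If $\lm$ is a log-weight, then $2^\lm$ is a submultiplicative weight.

\subsection{Incompressible sets and breadth}

\begin{dfn}\label{d:breadth}
A set $A\subseteq S$, finite or infinite, is \emph{incompressible} if $a\notin\fil(A\setminus\{a\})$ for every $a\in A$. The \emph{breadth} of $S$ is the supremum of the sizes of its finite incompressible subsets.
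\end{dfn}

For a finite set $A$ with at least two elements, the condition says that no non-empty proper subset of $A$ has the same product as $A$. So infinite breadth means the same here as in \cite[\S2.2]{CGP3}. In order theory, incompressible sets are also called independent; see e.g.\ \cite{CP}.

Subsets of incompressible sets are incompressible. So is the union of an increasing sequence of incompressible sets, because a relation $a\in\fil(A\setminus\{a\})$ involves only finitely many elements of $A$.

\section{Private factors and a selection theorem}\label{s:selection}

\begin{dfn}[Private factors]
Let $A\subseteq S$ be incompressible and let $F\subseteq A$. The set of \emph{private factors of $F$ in $A$} is
\[
P_A(F):=\fil(F)\setminus\fil(A\setminus F).
\]
\end{dfn}

Note that $F\subseteq P_A(F)$, since $A$ is incompressible. We need two further properties. The second says that $F$ can be exchanged for any one of its private factors.

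\begin{lem}\label{l:private}
Let $A\subseteq S$ be incompressible and let $F\subseteq A$.
\begin{enumerate}
\item[\rm(i)] If $G\subseteq A\setminus F$, then $P_A(F)\cap P_A(G)=\emptyset$.
\item[\rm(ii)] If $x\in P_A(F)$, then $x\notin A\setminus F$ and $(A\setminus F)\cup\{x\}$ is incompressible.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) holds because $P_A(G)\subseteq\fil(G)\subseteq\fil(A\setminus F)$.

For (ii), put $B=(A\setminus F)\cup\{x\}$. By assumption $x\notin\fil(A\setminus F)$, so $x\notin A\setminus F$ and $x\notin\fil(B\setminus\{x\})$. Now let $a\in A\setminus F$. Then $x\in\fil(F)\subseteq\fil(A\setminus\{a\})$. Hence $\fil(B\setminus\{a\})\subseteq\fil(A\setminus\{a\})$, and the latter set does not contain $a$.
\end{proof}

\begin{thm}[Selection]\label{t:selection}
Suppose that $S$ has infinite breadth. Then there are incompressible sets $A_n\subseteq S$ and finite sets $F_n\subseteq A_n$ with $|F_n|>n$, for $n\ge1$, such that the sets $P_n:=P_{A_n}(F_n)$ have the following properties:
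\begin{enumerate}
\item[\rm(P1)] each $x\in S$ belongs to $P_n$ for only finitely many $n$;
\item[\rm(P2)] $F_m\cap P_n=\emptyset$ whenever $m\ne n$.
\end{enumerate}
\end{thm}

\begin{proof}
If $S$ has an infinite incompressible subset $A$, take $A_n=A$ and let the $F_n$ be pairwise disjoint subsets of $A$ with $|F_n|=n+1$. The sets $P_n\supseteq F_n$ are pairwise disjoint by Lemma~\ref{l:private}(i), and we are done. Suppose from now on that every incompressible subset of $S$ is finite.

\medskip\noindent\emph{A maximal choice.}
Call a finite subset of $S$ \emph{extendable} if it is contained in arbitrarily large incompressible sets. The empty set is extendable, since $S$ has infinite breadth. There is no infinite strictly increasing sequence of extendable sets, since its union would be infinite and incompressible. Hence there is a maximal extendable set $Z$. By maximality, for each $x\in S\setminus Z$ there is $r(x)\in\Nat$ such that
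\begin{equation}\label{eq:r}
\text{every incompressible set containing $Z\cup\{x\}$ has at most $r(x)$ elements.}
\end{equation}

Call $X\subseteq S\setminus Z$ \emph{rich} if it has arbitrarily large finite subsets $E$ for which $Z\cup E$ is incompressible. The set $X_1:=S\setminus Z$ is rich, since $Z$ is extendable. If a rich set is the union of two sets, then one of them is rich, because each such $E$ has at least half of its elements in one of the two.

\medskip\noindent\emph{The recursion.}
Suppose that we have chosen a rich set $X_n$ and finite sets $F_m\subseteq S\setminus Z$ for $m<n$. Fix an integer $k_n>n$ such that $k_n\ge r(a)$ for all $a\in\bigcup_{m<n}F_m$. Since $X_n$ is rich, it has disjoint subsets $F_n$ and $G_n$, both of size $k_n$, such that
\[
A_n:=Z\cup F_n\cup G_n
\]
is incompressible. By Lemma~\ref{l:private}(i),
\[
X_n=\bigl(X_n\setminus P_{A_n}(F_n)\bigr)\cup\bigl(X_n\setminus P_{A_n}(G_n)\bigr).
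\]
After interchanging $F_n$ and $G_n$ if necessary, the first set on the right is rich. We put $P_n=P_{A_n}(F_n)$ and $X_{n+1}=X_n\setminus P_n$, and continue.

\medskip\noindent\emph{Verification.}
Let $x\in P_n$. By Lemma~\ref{l:private}(ii), $x\notin Z\cup G_n$ and $Z\cup G_n\cup\{x\}$ is incompressible. So \eqref{eq:r} gives
\[
r(x)>k_n>n.
\]
This proves (P1). By the choice of $k_n$ it also shows that $x\notin F_m$ for $m<n$. Finally, if $m>n$ then $F_m\subseteq X_m\subseteq X_{n+1}$, which is disjoint from $P_n$. This proves (P2).
\end{proof}

\section{Constructing the non-AMNM weight}\label{s:weight}

We first construct a single summand. The indicator function of a set $D$ is denoted by $1_D$.

\begin{lem}[A log-weight supported on private factors]\label{l:block}
Let $A\subseteq S$ be incompressible, and let $F\subseteq A$ be finite with $|F|\ge2$. Let $b$ be the product of the elements of $F$, and put $D=\fil(F)\setminus\{b\}$. Then $F\subseteq D$, and there is a log-weight $\mu$ on $S$ such that:
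\begin{enumerate}
\item[\rm(i)] $\mu$ vanishes outside $P_A(F)$;
\item[\rm(ii)] $\mu(a)=1$ for all $a\in F$, and $\mu(b)=0$;
\item[\rm(iii)] $\mu(x)+\mu(y)\ge|F|$ whenever $1_D(x)1_D(y)\ne1_D(xy)$.
\end{enumerate}
\end{lem}

\begin{proof}
The set $D$ consists of the elements strictly below $b$ in the factor order. Therefore
\begin{equation}\label{eq:down}
xy\in D\implies x,y\in D.
\end{equation}
For $x\in S$, define
\[
\sigma(x):=\{a\in F\colon x\notin\fil(A\setminus\{a\})\},
\qquad
\mu(x):=|\sigma(x)|\,1_D(x).
\]
By \eqref{eq:filter} we have $\sigma(xy)=\sigma(x)\cup\sigma(y)$. Together with \eqref{eq:down}, this gives $\mu(xy)\le\mu(x)+\mu(y)$ when $xy\in D$. When $xy\notin D$ the inequality is trivial. So $\mu$ is a log-weight.

If $x\notin\fil(F)$ then $x\notin D$, and if $x\in\fil(A\setminus F)$ then $\sigma(x)=\emptyset$. This proves (i).

Since $A$ is incompressible, $\sigma(a)=\{a\}$ for each $a\in F$, and hence $\sigma(b)=F$. As $|F|\ge2$, it follows that $b\notin F$. Thus $F\subseteq D$, and (ii) holds.

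Finally, suppose that $1_D(x)1_D(y)\ne1_D(xy)$. By \eqref{eq:down}, we must have $x,y\in D$ and $xy\notin D$. Since $xy\in\fil(F)$, this means that $xy=b$. Hence
\[
\mu(x)+\mu(y)=|\sigma(x)|+|\sigma(y)|\ge|\sigma(b)|=|F|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $F_n\subseteq A_n$ as in Theorem~\ref{t:selection}, and let $b_n$, $D_n$ and $\mu_n$ be given by Lemma~\ref{l:block}. Define
\[
\lm:=\sum_{n\ge1}\mu_n,\qquad \om:=2^{\lm}.
\]
By (P1) and Lemma~\ref{l:block}(i), only finitely many terms of the sum are non-zero at any given point. So $\lm$ is a log-weight, and $\om$ is a submultiplicative weight.

If $m\ne n$, then $\mu_m$ vanishes on $F_n$ by (P2), and hence at $b_n$ by subadditivity. Lemma~\ref{l:block}(ii) therefore gives
\begin{equation}\label{eq:small}
\om(x)\le2\qquad\text{for all }x\in F_n\cup\{b_n\}.
\end{equation}

Define $\psi_n(f):=\sum_{x\in D_n}f(x)$. Since $\om\ge1$, this is a functional of norm at most $1$ on $\ell^1(S,\om)$. By Lemma~\ref{l:block}(iii), $\om(x)\om(y)\ge2^{|F_n|}$ whenever $1_{D_n}(x)1_{D_n}(y)\ne1_{D_n}(xy)$. Consequently
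\begin{align*}
|\psi_n(f)\psi_n(g)-\psi_n(f*g)|
&\le\sum_{x,y\in S}|f(x)|\,|g(y)|\,\bigl|1_{D_n}(x)1_{D_n}(y)-1_{D_n}(xy)\bigr|\\
&\le2^{-|F_n|}\|f\|\,\|g\|,
\end{align*}
and so $\psi_n$ is $2^{-n}$-multiplicative.

Let $\phi$ be any multiplicative functional, and write $e_x$ for the point mass at $x$. Since $e_x*e_y=e_{xy}$, each $\phi(e_x)$ is $0$ or $1$, and either $\phi(e_a)=0$ for some $a\in F_n$ or else $\phi(e_{b_n})=1$. On the other hand, $\psi_n(e_a)=1$ for all $a\in F_n$, while $\psi_n(e_{b_n})=0$. Thus $|(\psi_n-\phi)(e_x)|=1$ for some $x\in F_n\cup\{b_n\}$. As $\|e_x\|=\om(x)$, it follows from \eqref{eq:small} that $\|\psi_n-\phi\|\ge1/2$. This holds for every $n$ and every $\phi$, so $\ell^1(S,\om)$ is not AMNM.
\end{proof}

\begin{rem}
One may use $\lm=\sum_n|F_n|^{-1/2}\mu_n$ instead. The same estimates then show that $\psi_n$ is $2^{-\sqrt n}$-multiplicative and has distance at least $2^{-1/\sqrt n}$ from every multiplicative functional. The limiting distance $1$ is the largest possible in any Banach algebra. Indeed, a $\delta$-multiplicative $\psi$ satisfies $\|\psi\|^2\le\|\psi\|+\delta$, and so lies within $1+\delta$ of the zero functional.
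\end{rem}

\section{Final examples}\label{s:examples}

Let $\Omega$ be the disjoint union of sets $E_1,E_2,\dots$ with $|E_n|=n+2$. In both examples the elements of $S$ are subsets of $\Omega$, and the product is union. The first shows why the three configurations of \cite{CGP2,CGP3} need no separate treatment.

\begin{eg}
Let $S=\{B_n\cup T\colon n\ge1,\ \emptyset\ne T\subseteq E_n\}$, where the sequence $(B_n)$ is given by one of the formulas
\[
B_n=\bigcup_{j<n}E_j,\qquad B_n=\bigcup_{j>n}E_j,\qquad B_n=\bigcup_{j\ne n}E_j.
\]
These choices give $\mathcal T_{\max}$, $\mathcal T_{\min}$ and $\mathcal T_{\rm ort}$ respectively. The set $A_n=\{B_n\cup\{\gamma\}\colon\gamma\in E_n\}$ is incompressible. Let $F_n$ be obtained from it by deleting one member. Every private factor of $F_n$ in $A_n$ meets $E_n$ in a non-empty proper subset, and a member of $S$ can do this for at most one $n$. So in all three cases the sets $P_n$ are pairwise disjoint, and (P1) and (P2) hold.
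\end{eg}

The second example shows that one cannot prove Theorem~\ref{t:selection} just by shrinking an arbitrary sequence of large incompressible sets.

\begin{eg}
Let $S$ be the whole power set of $\Omega$, let $A_n=\{(\Omega\setminus E_n)\cup\{\gamma\}\colon\gamma\in E_n\}$, and take any $F_n\subseteq A_n$ with $|F_n|>n$. Suppose that $\lm$ is a log-weight on $S$ with $\lm\le1$ on every $F_n$. Let $y_n$ be the union of all but one of the members of $F_n$, choose $a_n\in F_n$ with $a_n\subseteq y_n$, and put $x=\bigcup_n(y_n\cap E_n)$. Then $y_n=x\cup a_n$, so $\lm(y_n)\le\lm(x)+1$ for all $n$.

If (P1) and (P2) held, the proof of Theorem~\ref{t:main} would produce a log-weight with $\lm=1$ on every $F_n$ and $\lm(y_n)\ge|F_n|-1\ge n$, which is impossible. Thus the sets $A_n$ that work in $\mathcal T_{\rm ort}$ fail in this larger semilattice. Here the proof of Theorem~\ref{t:selection} uses an infinite incompressible set instead, such as the set of singletons.
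\end{eg}

\end{document}
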